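\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Hs}{\mathfrak{H}}
\newcommand{\Ks}{\mathfrak{K}}
\newcommand{\Mt}{\widetilde{M}}

\begin{document}
\title{Quantum Schr\"odinger bridges on von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Schr\"odinger bridge problem of Georgiou and Pavon is solved in two
infinite dimensional settings. A normal positive map between arbitrary von
Neumann algebras which satisfies a Doeblin condition is shown to have a unital
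scaling that carries one prescribed state to another. For faithful states this
scaling is essentially unique among triangular ones, and it is obtained from a
strict contraction in Hilbert's projective metric. On $B(\Hs)$, existence and
uniqueness are proved for all positivity improving maps and all faithful normal
states, with possibly unbounded triangular scalings and without any entropy
assumption. An application to couplings and some examples are discussed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we study the quantum version of Schr\"odinger's bridge problem on
von Neumann algebras. The classical problem \cite{Sch} amounts to multiplying a
positive kernel by a function of each of its two variables so that it acquires
prescribed marginals. It was solved under various hypotheses by Fortet \cite{Fo}
and Beurling \cite{Be}, and for positive matrices by Sinkhorn \cite{Si}. In the
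quantum version, posed by Georgiou and Pavon \cite{GP}, one is given a channel
$\Phi$ and two states, and seeks $a$ and $b$ such that
$x\mapsto b^{*}\Phi(axa^{*})b$ is a channel taking the first state to the
second.

The closest earlier work is \cite{Gu}, \cite{GP}, \cite{Fri} and \cite{Fra}, all
of which treat matrix algebras. The case of tracial states was settled in
\cite{Gu}, and again in \cite{GP} by a contraction in Hilbert's projective
metric. For general states, existence was conjectured in \cite{GP}, where a
convergence proof for an iteration was also left open. Friedland \cite{Fri}
proved existence for positivity improving channels and faithful states by
Brouwer's theorem, and obtained uniqueness of the fixed point for states close
to the trace. Franks \cite{Fra} characterized approximate scalability. He used
triangular scalings, a reduction to the tracial case, and an alternating
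algorithm which reaches error $\varepsilon$ in a number of steps polynomial in
$1/\varepsilon$. See \cite{Id} for a survey, and \cite{SU} and \cite{AS} for
recent finite dimensional work.

Schr\"odinger's own problem concerned diffusions, and the corresponding quantum
systems are infinite dimensional. We know of no solution for such systems, and
the arguments just mentioned do not carry over. The compactness needed for
Brouwer's theorem is absent, there may be no trace or determinant, and the
normalization used in \cite{GP} and \cite{Fri} does not respect the operator
order when the state is not tracial.

We solve the problem for arbitrary von Neumann algebras, including those of type
III, under a Doeblin condition. For matrix algebras and faithful states this
condition just says that $\Phi$ is positivity improving. The proof gives a strict
contraction for non-tracial states, with a rate depending only on the Doeblin
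constant. For matrices our iteration is the alternating step of \cite{Fra}, so
for positivity improving maps the bound on the number of steps improves to order
$\log(1/\varepsilon)$. On $B(\Hs)$ we remove the Doeblin condition altogether.

Bridges are defined in Section \ref{secDef}, where we also recall the continuous
core and use it to define triangular elements relative to a state. The core
provides a state preserving unital completely positive (u.c.p.) map into a
tracial von Neumann algebra. This map takes the place of the reduction in
\cite{Fra}.

In Section \ref{secNorm} we show that each of the two conditions on a bridge can
be met separately by a triangular element, and that the resulting normalizations
reverse order. Section \ref{secMain} combines them to prove existence and
uniqueness (Theorem \ref{main}) and geometric convergence (Corollary
\ref{rate}). A consequence for couplings follows in Section \ref{secCoup}.

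Section \ref{secBH} treats all positivity improving maps on $B(\Hs)$ (Theorem
\ref{typeI}). Examples, among them the quantum heat semigroup, are given in
Section \ref{secEx}, and the last section lists what remains open.

\section{The definition of a bridge}\label{secDef}

Here we state the problem and gather the background needed to solve it.
Throughout, $M$ and $N$ are von Neumann algebras with faithful normal states
$\mu$ and $\nu$ respectively. States that are not faithful are dealt with in
Remark \ref{nonfaithful}.

\begin{definition}
A positive linear map $\Psi:M\to N$ is \emph{Markov} if $\Psi(1)=1$ and
$\nu\circ\Psi=\mu$. Given a positive linear map $\Phi:M\to N$, its
\emph{scaling} by $a\in M$ and $b\in N$ is
\[
\Phi_{a,b}(x):=b^{*}\Phi(axa^{*})b.
\]
The pair $(a,b)$ is a \emph{bridge} for $\Phi$ if $\Phi_{a,b}$ is Markov.
\end{definition}

No commutation with modular groups is required. A Markov map is automatically
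normal, since $\mu$ is normal and $\nu$ is faithful and normal. We never need
complete positivity, but scaling clearly preserves it.

\begin{remark}
Let $(a,b)$ be a bridge with $b$ invertible. Put $\chi_{1}=a^{*}$,
$\chi_{0}=b^{-1}$, $\phi_{i}=\chi_{i}^{*}\chi_{i}$,
$\hat\phi_{0}=\nu(b^{*}\cdot b)$ and $\hat\phi_{1}=\hat\phi_{0}\circ\Phi$. Then
\[
\phi_{0}=\Phi(\phi_{1}),\qquad
\nu=\hat\phi_{0}(\chi_{0}^{*}\cdot\chi_{0}),\qquad
\mu=\hat\phi_{1}(\chi_{1}^{*}\cdot\chi_{1}).
\]
This is the quantum Schr\"odinger system of \cite{GP}, written with functionals
in place of density matrices.
\end{remark}

Let $\Mt$ be the crossed product of $M$ by the modular group of $\mu$. It carries
the dual action $(\theta_{s})_{s\in\mathbb{R}}$, whose fixed point algebra is
$M$, and a faithful normal semifinite trace $\tau$ with
$\tau\circ\theta_{s}=e^{-s}\tau$. Sums and products of unbounded operators are
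taken in the $*$-algebra of $\tau$-measurable operators. For $n=1,2$, Haagerup's
space $L^{n}(M)$ consists of the measurable $\xi$ with
$\theta_{s}(\xi)=e^{-s/n}\xi$. It should not be confused with the tracial space
$L^{2}(\Mt,\tau)$, which we also use. The following facts are standard; see
\cite{Ha} and \cite[Chapter II]{Te}.

\begin{theorem}\label{core}
(a) The formula $T(r)=\int_{\mathbb{R}}\theta_{s}(r)\,ds$ defines an order
preserving map from the positive measurable operators to the extended positive
part of $M$, and $T(ara^{*})=aT(r)a^{*}$ for $a\in M$.

(b) There is an additive and homogeneous order isomorphism $\psi\mapsto h_{\psi}$
from $M_{*}^{+}$ onto $L^{1}(M)_{+}$, preserving supports, such that
\[
\psi(T(r))=\tau(r^{1/2}h_{\psi}r^{1/2})=\tau(h_{\psi}^{1/2}rh_{\psi}^{1/2}).
\]
The density of $\psi(a\cdot a^{*})$ is $a^{*}h_{\psi}a$.

(c) With $\tr(h_{\psi}):=\psi(1)$, we have $\tr(\xi^{*}\xi)=\tr(\xi\xi^{*})$ for
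$\xi\in L^{2}(M)$.

(d) If $\xi,\zeta\in L^{2}(M)$ and $\zeta^{*}\zeta\leq\lambda\xi^{*}\xi$ for some
$\lambda>0$, then $\zeta=g\xi$ for some $g\in M$. If $\zeta^{*}\zeta=h_{\mu}$,
then $\zeta=vh_{\mu}^{1/2}$ for an isometry $v\in M$.
\end{theorem}

We fix the notation
\[
h:=h_{\mu},\qquad p_{t}:=1_{(t,\infty)}(h)\quad(t>0),\qquad p:=p_{1},\qquad
j:=h^{-1/2}p\in\Mt.
\]
Then $\theta_{s}(p_{t})=p_{e^{s}t}$, and $p_{t}\uparrow1$ as $t\downarrow0$.
Since $\lambda^{-1}\int_{-\infty}^{\log\lambda}e^{s}ds=1$ for every $\lambda>0$,
functional calculus gives $T(j^{2})=1$. By Theorem \ref{core}(b),
\begin{equation}
\psi(1)=\tau(jh_{\psi}j)\label{mass}
\end{equation}
for all $\psi\in M_{*}^{+}$. Taking $h_{\psi}=h^{1/2}xh^{1/2}$ with $x\geq0$, and
using Theorem \ref{core}(c), we obtain
\begin{equation}
\mu(x)=\tau(pxp)\label{compress}
\end{equation}
for all $x\in M$. In particular $\tau(p_{t})=1/t$. Thus $x\mapsto pxp$ is a
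state preserving u.c.p.\ map from $(M,\mu)$ to the tracial algebra
$(p\Mt p,\tau)$. It is multiplicative on the following algebra.

\begin{definition}
The algebra of \emph{triangular} elements of $(M,\mu)$ is
\[
\A_{\mu}:=\{a\in M:ap=pap\}.
\]
A bridge $(a,b)$ is \emph{triangular} if $a\in\A_{\mu}$ and $b\in\A_{\nu}$.
\end{definition}

Applying $\theta$ shows that $ap_{t}=p_{t}ap_{t}$ for all $t>0$ and
$a\in\A_{\mu}$. The centralizer $M_{\mu}$, which consists of the elements of $M$
commuting with $h$, is contained in $\A_{\mu}$.

\begin{remark}\label{matrix}
If $M=B(\Hs)$ and $\mu=\Tr(\rho\,\cdot)$, then $\Mt$ is the algebra of bounded
measurable $B(\Hs)$-valued functions of $t\in(0,\infty)$, with
$\tau=\int\Tr(\cdot)\,dt$ and $h(t)=\rho/t$. Hence $p(t)=1_{(t,\infty)}(\rho)$.
So $\A_{\mu}$ consists of the operators which are block upper triangular with
respect to the eigenspaces of $\rho$, listed by decreasing eigenvalue.
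\end{remark}

Two elementary properties of triangular elements will be used repeatedly.

\begin{lemma}\label{elementary}
(a) Every isometry $u\in\A_{\mu}$ is a unitary in $M_{\mu}$.

(b) If $g\in\A_{\mu}$, then $\mu(g^{*}\cdot g)\leq\|g\|^{2}\mu$.
\end{lemma}

\begin{proof}
(a) We have $up_{t}u^{*}\leq p_{t}$, and these projections have the same finite
trace, so they are equal. Letting $t\downarrow0$ gives $uu^{*}=1$. Hence $u$
commutes with every $p_{t}$, and therefore with $h$.

(b) Since $gpg^{*}\leq\|g\|^{2}p$, Eq. (\ref{compress}) gives
\[
\mu(g^{*}xg)=\tau(x^{1/2}gpg^{*}x^{1/2})\leq\|g\|^{2}\mu(x)
\]
for $x\geq0$.
\end{proof}

\section{Triangular normalizations}\label{secNorm}

This section concerns the single pair $(M,\mu)$. We construct a form of the
Cholesky factorization, first for operators and then for functionals. Such
factorizations fail for general nests \cite{La}, but they hold in finite
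subdiagonal algebras \cite{Ar}. We use the argument familiar from that theory,
namely that passing to the diagonal is multiplicative on triangular operators.
It applies because the $p_{t}$ have finite trace, and the result lies in $M$
because $\theta$ permutes the $p_{t}$.

\begin{lemma}\label{nest}
Let $\xi\in L^{2}(M)$ have left support $1$, and let $g\in M$ satisfy
$g\xi=h^{1/2}$. Denote the left support of $\xi p_{t}$ by $q_{t}$. Then there is
a unitary $w\in M$ with $wp_{t}w^{*}=q_{t}$ for all $t>0$. Moreover,
$gw\in\A_{\mu}$, and $gq_{t}$ has right support $q_{t}$.
\end{lemma}

\begin{proof}
Since $g\xi=h^{1/2}$, the right support of $\xi$ is $1$, so
$\tau(q_{t})=\tau(p_{t})$. The $q_{t}$ decrease in $t$, they satisfy
$\theta_{s}(q_{t})=q_{e^{s}t}$, and $q_{t}\uparrow1$ as $t\downarrow0$. From
$(1-p_{t})g\xi p_{t}=0$ we get $gq_{t}=p_{t}gq_{t}$.

Put $x_{t}:=\xi(h^{-1/2}p_{t})$. By Eq. (\ref{mass}) we have
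$x_{1}=\xi j\in L^{2}(\Mt,\tau)$, and so
$x_{t}=\theta_{\log t}(x_{1})\in L^{2}(\Mt,\tau)$. Furthermore,
\[
gx_{t}=p_{t},\qquad q_{t}x_{t}=x_{t},\qquad x_{t}p_{t'}=x_{t'}\quad(t'\geq t).
\]
In particular $gq_{t}$ has left support $p_{t}$. Its right support is then a
subprojection of $q_{t}$ of the same finite trace, so it equals $q_{t}$.

For a finite set $\Pa=\{t_{1}<\dots<t_{n}\}\subset(0,\infty)$, put
\[
e_{0}=1-p_{t_{1}},\qquad e_{i}=p_{t_{i}}-p_{t_{i+1}}\quad(0<i<n),\qquad
e_{n}=p_{t_{n}},
\]
and define $f_{0},\dots,f_{n}$ in the same way from the $q_{t}$. Set
\[
g_{\Pa}:=\sum_{i}e_{i}gf_{i},\qquad x_{t,\Pa}:=\sum_{i}f_{i}x_{t}e_{i}.
\]
Suppose $t\in\Pa$. The relations above give $e_{i}gf_{l}=0$ for $l>i$, and
$f_{l}x_{t}e_{i}=0$ for $l<i$. Therefore
\begin{equation}
g_{\Pa}x_{t,\Pa}=\sum_{i}e_{i}gf_{i}x_{t}e_{i}=\sum_{i}e_{i}gx_{t}e_{i}=p_{t},
\qquad p_{t}g_{\Pa}=g_{\Pa}q_{t}.\label{diagonal}
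\end{equation}

Direct the sets $\Pa$ by inclusion. The maps $y\mapsto\sum_{i}f_{i}ye_{i}$ form a
decreasing net of orthogonal projections on $L^{2}(\Mt,\tau)$, as do the maps
$y\mapsto\sum_{i}e_{i}yf_{i}$. Applying them to $x_{t}$ and $gq_{t}$
respectively, we see that $x_{t,\Pa}$ and $g_{\Pa}q_{t}$ converge in
$L^{2}(\Mt,\tau)$. Since $\|g_{\Pa}\|\leq\|g\|$ and $\bigcup_{t}q_{t}\Mt$ is
dense in $L^{2}(\Mt,\tau)$, the net $g_{\Pa}$ converges strongly to some
$v\in\Mt$. From $\theta_{s}(g_{\Pa})=g_{e^{s}\Pa}$ it follows that
$\theta_{s}(v)=v$, so $v\in M$.

By Eq. (\ref{diagonal}), $p_{t}v=vq_{t}$, and the left support of $v$ dominates
every $p_{t}$ and thus equals $1$. The polar decomposition therefore reads
$v=w^{*}|v|$, with $w\in M$ an isometry. As $v^{*}v$ commutes with $q_{t}$, we
obtain $wp_{t}=q_{t}w$. So $wp_{t}w^{*}\leq q_{t}$, and comparing traces gives
equality. Letting $t\downarrow0$ shows that $w$ is unitary. Lastly,
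$gwp=gq_{1}w=pgwp$.
\end{proof}

The first normalization will be used to make a map unital. Inverses of
compressions by $p$ are always taken relative to the corner $p\Mt p$.

\begin{proposition}\label{propS}
Let $y\in M$ be positive and invertible. There is an invertible $b\in\A_{\mu}$
with $b^{*}yb=1$, and the solutions of this equation in $\A_{\mu}$ are the
elements $bu$ with $u\in M_{\mu}$ unitary. The functional
$S_{\mu}(y):=\mu(b^{*}\cdot b)$ is given by
\begin{equation}
S_{\mu}(y)(x)=\tau\big((pyp)^{-1}pxp\big).\label{Sformula}
\end{equation}
Consequently $S_{\mu}$ reverses order and is homogeneous of degree $-1$.
Moreover, $S_{\mu}(1)=\mu$ and $S_{\mu}(y)(y)=1$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{nest} to $\xi=y^{1/2}h^{1/2}$ and $g=y^{-1/2}$, and put
$b:=y^{-1/2}w\in\A_{\mu}$. Then $b^{*}yb=1$. The left support of $y^{1/2}p$ is
$q_{1}$, so
\[
b^{-1}p=w^{*}q_{1}y^{1/2}p=pb^{-1}p,
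\]
which means that $b^{-1}\in\A_{\mu}$. If $b'\in\A_{\mu}$ is another solution,
then $b^{-1}b'$ is an isometry in $\A_{\mu}$, and Lemma \ref{elementary}(a)
applies.

The element $bp=pbp$ is invertible in $p\Mt p$, and $(bp)^{*}(pyp)(bp)=p$. Hence
$(pyp)^{-1}=bpb^{*}$, and Eq. (\ref{Sformula}) follows from Eq.
(\ref{compress}). The other statements are now clear.
\end{proof}

The second normalization produces the prescribed state. Note that no upper bound
is imposed on $\psi$.

\begin{proposition}\label{propR}
Let $\psi\in M_{*}^{+}$ satisfy $\psi\geq\gamma\mu$ for some $\gamma>0$. There is
an $a\in\A_{\mu}$ with $\psi(a\cdot a^{*})=\mu$, and the solutions of this
equation in $\A_{\mu}$ are the elements $au$ with $u\in M_{\mu}$ unitary. The
operator $R_{\mu}(\psi):=aa^{*}$ is given by
\begin{equation}
R_{\mu}(\psi)=T\big((ph_{\psi}p)^{-1}\big).\label{Rformula}
\end{equation}
Consequently $R_{\mu}$ reverses order and is homogeneous of degree $-1$.
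Moreover,
\begin{equation}
R_{\mu}(\mu)=1,\qquad\psi(R_{\mu}(\psi))=1,\qquad
\mu(R_{\mu}(\psi))\geq1/\psi(1).\label{Rbounds}
\end{equation}
\end{proposition}

\begin{proof}
Write $k=h_{\psi}$, so $k\geq\gamma h$. By Theorem \ref{core}(d) there is a
$g\in M$ with $gk^{1/2}=h^{1/2}$. Apply Lemma \ref{nest} to $\xi=k^{1/2}$. Lemma
\ref{elementary}(b) gives $(gw)h(gw)^{*}\leq\|g\|^{2}h$. Theorem \ref{core}(d),
applied to $h^{1/2}(gw)^{*}$, then provides an $a\in M$ with
\[
h^{1/2}a=gwh^{1/2}.
\]
We have $h^{1/2}(1-p)ap=(1-p)gwph^{1/2}=0$, so $a\in\A_{\mu}$.

Put $\zeta:=k^{1/2}a-wh^{1/2}$. Then $g\zeta=0$, while
\[
\zeta p_{t}=k^{1/2}p_{t}ap_{t}-q_{t}wh^{1/2}
\]
has left support under $q_{t}$. Since $gq_{t}$ has right support $q_{t}$, it
follows that $\zeta p_{t}=0$ for all $t$. Thus $k^{1/2}a=wh^{1/2}$, and so
$a^{*}ka=h$. This says that $\psi(a\cdot a^{*})=\mu$.

Let $a'\in\A_{\mu}$ be another solution. By Theorem \ref{core}(d),
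$k^{1/2}a'=vh^{1/2}$ for an isometry $v\in M$. From $vh^{1/2}p=k^{1/2}pa'p$ we
get $vp=q_{1}vp$, so $u:=w^{*}v$ is an isometry in $\A_{\mu}$. By Lemma
\ref{elementary}(a) it is a unitary in $M_{\mu}$. Then
$k^{1/2}a'=wh^{1/2}u=k^{1/2}au$, whence $a'=au$. Conversely, every such $au$ is a
solution.

Next put $r:=aj\in p\Mt p$. Then $r^{*}(pkp)r=jhj=p$. Among the measurable
operators of the finite algebra $p\Mt p$, one-sided inverses are two-sided. Hence
$(pkp)^{-1}=rr^{*}=aj^{2}a^{*}$, and applying $T$ gives Eq. (\ref{Rformula}).

The first two relations in Eq. (\ref{Rbounds}) follow from the definition of
$R_{\mu}$. For the third, let $m:=jkj$, so that $m^{-1}=h^{1/2}rr^{*}h^{1/2}$.
Then $\tau(m)=\psi(1)$ by Eq. (\ref{mass}), and
$\tau(m^{-1})=\mu(R_{\mu}(\psi))$ by Theorem \ref{core}(b). The Cauchy--Schwarz
inequality gives $\tau(m)\tau(m^{-1})\geq\tau(p)^{2}=1$.
\end{proof}

\begin{remark}
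For matrices, if $\psi=\Tr(K\,\cdot)$, Eq. (\ref{Rformula}) reads
\[
R_{\mu}(\psi)=\int_{0}^{\infty}\big(p(t)Kp(t)\big)^{-1}dt
\]
in the notation of Remark \ref{matrix}. This is the gradient of the logarithm of
the relative determinant in \cite{Fra}.

The normalization $y\mapsto y^{-1/2}\rho y^{-1/2}$ used in \cite{GP} and
\cite{Fri} does not in general reverse order. Indeed, in $M_{2}(\mathbb{C})$ take
a non-diagonal $y\geq1$ and $\rho=\operatorname{diag}(1,0)$. Then
$y^{-1/2}\rho y^{-1/2}\not\leq\rho$, and this persists for nearby faithful
$\rho$.
\end{remark}

\section{Existence and uniqueness of bridges}\label{secMain}

We now compose the two normalizations with the given map. In this section
$\Phi:M\to N$ is a normal positive linear map such that, for some $c>0$,
\begin{equation}
\Phi(1)\leq1\qquad\text{and}\qquad\Phi(x)\geq c\,\mu(x)1\quad\text{for all }
x\in M_{+}.\label{doeblin}
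\end{equation}
The first condition is only a normalization, and the second is the Doeblin
condition. Together they force $c\leq1$. Neither involves $\nu$.

Let $N_{++}$ be the set of positive invertible elements of $N$. Hilbert's
projective metric on it is
\[
d(z,z'):=\min\{\log(\beta/\alpha):\alpha,\beta>0,\ \alpha z\leq z'\leq\beta z\}.
\]
If $\nu(z)=\nu(z')=1$, then $\alpha\leq1\leq\beta$, so
$e^{-d(z,z')}z\leq z'\leq e^{d(z,z')}z$. A $d$-Cauchy sequence of such elements is
therefore bounded above and below by positive scalars, and it converges in norm
and in $d$. Hence the rays in $N_{++}$ form a complete metric space.

For $z\in N_{++}$ we set
\[
\psi_{z}:=S_{\nu}(z)\circ\Phi,\qquad X(z):=R_{\mu}(\psi_{z}),\qquad
G(z):=\Phi(X(z)).
\]
This is well defined, since $\psi_{z}\geq cS_{\nu}(z)(1)\mu$. By Propositions
\ref{propS} and \ref{propR}, the maps $X$ and $G$ preserve order and are
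homogeneous of degree $1$.

The range of $\Phi$ can have infinite diameter for $d$ (see Subsection
\ref{exNoise}), in which case Birkhoff's theorem \cite{Bi} gives no strict
contraction. However, $\Phi$ is applied here only to the elements $X(z)$, and
these obey a uniform bound.

\begin{proposition}\label{contraction}
For all $z,z'\in N_{++}$ we have
\begin{equation}
c\,\mu(X(z))1\leq G(z)\leq c^{-1}\mu(X(z))1\label{apriori}
\end{equation}
and
\[
d(G(z),G(z'))\leq(1-c^{2})\,d(z,z').
\]
\end{proposition}

\begin{proof}
Let $s=S_{\nu}(z)(1)$. By Eq. (\ref{doeblin}), $\psi_{z}\geq cs\mu$ and
$\psi_{z}(1)\leq s$. Proposition \ref{propR} then gives $X(z)\leq(cs)^{-1}1$ and
$\mu(X(z))\geq1/s$. So $X(z)\leq c^{-1}\mu(X(z))1$. Applying $\Phi$ yields the
upper bound in Eq. (\ref{apriori}), and the lower bound is Eq. (\ref{doeblin}).

For the second claim, rescale so that $z\leq z'\leq\lambda z$, where
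$\lambda=e^{d(z,z')}$. Write $X=X(z)$ and $X'=X(z')$. Then
$X\leq X'\leq\lambda X$, so $t:=\mu(X')/\mu(X)$ lies in $[1,\lambda]$. By Eqs.
(\ref{doeblin}) and (\ref{apriori}),
\begin{align*}
G(z')-G(z)&=\Phi(X'-X)\geq c(t-1)\mu(X)1\geq c^{2}(t-1)G(z),\\
\lambda G(z)-G(z')&=\Phi(\lambda X-X')\geq c(\lambda/t-1)\mu(X')1
\geq c^{2}(\lambda/t-1)G(z').
\end{align*}
Concavity gives $1+c^{2}(u-1)\geq u^{c^{2}}$ for $u\geq1$. Therefore
\[
t^{c^{2}}G(z)\leq G(z')\leq\lambda(\lambda/t)^{-c^{2}}G(z),
\]
and the ratio of the two constants is $\lambda^{1-c^{2}}$.
\end{proof}

This leads to our first main result.

\begin{theorem}\label{main}
A normal positive map $\Phi:M\to N$ satisfying Eq. (\ref{doeblin}) has a
triangular bridge $(a,b)$. Its triangular bridges are exactly the pairs
$(\lambda au,\lambda^{-1}bv)$, with $\lambda>0$ and with unitaries $u\in M_{\mu}$
and $v\in N_{\nu}$. The operator $b$ is invertible and $a$ is injective. If
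$\nu\circ\Phi$ is dominated by a multiple of $\mu$, then $a$ is invertible too.
\end{theorem}

\begin{proof}
By Proposition \ref{contraction}, $G$ fixes exactly one ray, say
$G(z)=\kappa z$. As in \cite{GP}, a pairing determines $\kappa$:
\[
1=\psi_{z}(X(z))=S_{\nu}(z)(G(z))=\kappa S_{\nu}(z)(z)=\kappa.
\]
Choose $b\in\A_{\nu}$ for $z$ by Proposition \ref{propS}, and $a\in\A_{\mu}$ for
$\psi_{z}$ by Proposition \ref{propR}. Then
\[
\Phi_{a,b}(1)=b^{*}G(z)b=1,\qquad
\nu\circ\Phi_{a,b}=\psi_{z}(a\cdot a^{*})=\mu.
\]
So $(a,b)$ is a triangular bridge, as are the other pairs listed.

Conversely, let $(a',b')$ be a triangular bridge, and put
$z':=\Phi(a'a'^{*})$. Then $b'^{*}z'b'=1$. In particular $a'\neq0$, so
$z'\in N_{++}$ by Eq. (\ref{doeblin}). Proposition \ref{propS} gives
$\nu(b'^{*}\cdot b')=S_{\nu}(z')$, hence $\psi_{z'}(a'\cdot a'^{*})=\mu$. By
Proposition \ref{propR}, $a'a'^{*}=X(z')$, so $G(z')=z'$. Thus
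$z'=\lambda^{2}z$ for some $\lambda>0$. The uniqueness statements in the two
propositions now give $b'=\lambda^{-1}bv$ and $a'=\lambda au$.

The operator $b$ is invertible by Proposition \ref{propS}. If $ae=0$ for a
projection $e\in M$, then $\mu(e)=\psi_{z}(aea^{*})=0$, so $a$ is injective.
Finally, $S_{\nu}(z)\leq\|z^{-1}\|\nu$. So if $\nu\circ\Phi$ is dominated by a
multiple of $\mu$, then so is $\psi_{z}$. In that case $aa^{*}=R_{\mu}(\psi_{z})$
is bounded below, and $a$ is invertible.
\end{proof}

The proof also gives an algorithm, with an error bound in operator norm that
depends only on $c$.

\begin{corollary}\label{rate}
Put $z_{0}=1$ and $z_{n+1}=G(z_{n})$. Choose $b_{n}$ for $z_{n}$ by Proposition
\ref{propS}, and $a_{n}$ for $\psi_{z_{n}}$ by Proposition \ref{propR}. Let $z$
be a fixed point of $G$, and let $\delta_{n}:=2(1-c^{2})^{n}\log(1/c)$. Then
$d(z_{n},z)\leq\delta_{n}$, and
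\[
\nu\circ\Phi_{a_{n},b_{n}}=\mu,\qquad
e^{-\delta_{n}}1\leq\Phi_{a_{n},b_{n}}(1)\leq e^{\delta_{n}}1.
\]
\end{corollary}

\begin{proof}
By Eq. (\ref{apriori}), both $d(1,z)$ and $d(1,z_{1})$ are at most $\delta_{0}$.
Proposition \ref{contraction} then bounds $d(z_{n},z)$ and $d(z_{n},z_{n+1})$ by
$\delta_{n}$. The identity $\nu\circ\Phi_{a_{n},b_{n}}=\mu$ holds by
construction.

Take $\alpha z_{n}\leq z_{n+1}\leq\beta z_{n}$ with
$\beta/\alpha\leq e^{\delta_{n}}$. Then
$\Phi_{a_{n},b_{n}}(1)=b_{n}^{*}z_{n+1}b_{n}$ lies between $\alpha1$ and
$\beta1$. Applying $\nu$ shows that $\alpha\leq1\leq\beta$, which completes the
proof.
\end{proof}

\begin{remark}\label{nonfaithful}
Under Eq. (\ref{doeblin}), a bridge also exists when the normal states $\mu$ and
$\nu$ are not faithful. Let $e$ and $f$ be their supports. Theorem \ref{main},
applied to the map $x\mapsto f\Phi(x)f$ from $eMe$ to $fNf$, gives a bridge
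$(a,b_{0})$, and $z:=\Phi(aa^{*})$ is invertible in $N$.

The partial isometry $z^{1/2}b_{0}$ has initial projection $f$, and its final
projection is the left support of $z^{1/2}f$. The complement of the latter is the
left support of $z^{-1/2}(1-f)$, which is equivalent to $1-f$. So $z^{1/2}b_{0}$
extends to a unitary $w\in N$. Then $b:=z^{-1/2}w$ satisfies $b^{*}zb=1$ and
$bf=b_{0}$, so $(a,b)$ is a bridge for $\Phi$.
\end{remark}

\section{Bridges and couplings}\label{secCoup}

The classical problem is usually stated for joint distributions rather than for
transition kernels. We now put Theorem \ref{main} in that form.

Let $N$ act in the cyclic representation of $\nu$, with cyclic vector $\Lambda$,
and let $\nu'$ be the vector state of $\Lambda$ on the commutant $N'$. A
\emph{coupling} of a faithful normal state $\varphi$ on $M$ with $\nu$ is a state
$\omega$ on the algebraic tensor product $M\odot N'$ with marginals $\varphi$ and
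$\nu'$. By \cite[Theorem 3.2 and Proposition 3.4]{DS}, every such coupling has
the form
\begin{equation}
\omega(x\otimes y')=\langle\Lambda,E_{\omega}(x)y'\Lambda\rangle\label{coupling}
\end{equation}
for a unique normal u.c.p.\ map $E_{\omega}:M\to N$.

\begin{corollary}
Let $\omega$ be a coupling of $\varphi$ with $\nu$. Suppose that there is a $c>0$
with $\omega(x\otimes y')\geq c\,\mu(x)\nu'(y')$ for all positive $x\in M$ and
$y'\in N'$. Then there are $a\in M$ and $b'\in N'$ such that
\[
x\otimes y'\mapsto\omega(axa^{*}\otimes b'^{*}y'b')
\]
is a coupling of $\mu$ with $\nu$.
\end{corollary}

\begin{proof}
Since $N'\Lambda$ is dense, the hypothesis and Eq. (\ref{coupling}) show that
$\Phi:=E_{\omega}$ satisfies Eq. (\ref{doeblin}). Let $(a,b)$ be a triangular
bridge for $\Phi$. By Lemma \ref{elementary}(b), the rule
$b'y\Lambda:=yb\Lambda$, for $y\in N$, defines a bounded operator $b'\in N'$.
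Then
\[
\omega(axa^{*}\otimes b'^{*}y'b')
=\langle b\Lambda,\Phi(axa^{*})y'b\Lambda\rangle
=\langle\Lambda,\Phi_{a,b}(x)y'\Lambda\rangle.
\]
The left side defines a positive functional, and the right side shows that its
marginals are $\mu$ and $\nu'$.
\end{proof}

In the language of quantum information, the marginals of such a bipartite state
can be adjusted exactly by local filtering.

\section{Positivity improving maps on $B(\Hs)$}\label{secBH}

Many channels on $B(\Hs)$ are positivity improving without satisfying Eq.
(\ref{doeblin}). Bounded bridges then need not exist (Subsection \ref{exUnb}),
just as classical Schr\"odinger potentials need not be bounded. We show that the
problem is always solvable by infinite triangular matrices. For classical
existence and uniqueness results without a finite entropy assumption, see
\cite{GNB}.

Let $\Hs$ and $\Ks$ be separable infinite dimensional Hilbert spaces, and let
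$\mu=\Tr(\rho\,\cdot)$ and $\nu=\Tr(\sigma\,\cdot)$ be faithful normal states on
$B(\Hs)$ and $B(\Ks)$. Let $\rho_{1}>\rho_{2}>\cdots$ be the distinct eigenvalues
of $\rho$. Write $\Hs_{k}$ for the sum of the first $k$ eigenspaces, which is
finite dimensional, $P_{k}$ for the projection onto it, and
$\Hs_{\infty}:=\bigcup_{k}\Hs_{k}$. Define $\sigma_{l}$, $\Ks_{l}$, $Q_{l}$ and
$\Ks_{\infty}$ similarly from $\sigma$. With
$\alpha_{k}=\rho_{k}-\rho_{k+1}$ and $\beta_{l}=\sigma_{l}-\sigma_{l+1}$, we have
\begin{equation}
\rho=\sum_{k}\alpha_{k}P_{k},\qquad\sigma=\sum_{l}\beta_{l}Q_{l}.\label{layers}
\end{equation}

For a positive linear map $\Phi:B(\Hs)\to B(\Ks)$ we write
\[
\Phi[\xi,\eta]:=\big\langle\eta,\Phi(|\xi\rangle\langle\xi|)\eta\big\rangle.
\]
Note that $\Phi_{a,b}[\xi,\eta]=\Phi[a\xi,b\eta]$, and that a normal map is
determined by these numbers for $\xi\in\Hs_{\infty}$ and $\eta\in\Ks_{\infty}$.
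This suggests the following extension of the notion of a triangular bridge.

\begin{definition}
A \emph{generalized triangular bridge} for $\Phi$ is a pair of linear maps $A$ on
$\Hs_{\infty}$ and $B$ on $\Ks_{\infty}$, leaving every $\Hs_{k}$ and every
$\Ks_{l}$ invariant, for which there is a Markov map $\Psi:B(\Hs)\to B(\Ks)$ with
\[
\Psi[\xi,\eta]=\Phi[A\xi,B\eta]\qquad(\xi\in\Hs_{\infty},\ \eta\in\Ks_{\infty}).
\]
\end{definition}

Such $A$ and $B$ are necessarily bijective. Indeed, if $A\xi=0$, then
$\Psi(|\xi\rangle\langle\xi|)=0$, so $\langle\xi,\rho\xi\rangle=0$ and $\xi=0$. If
$B\eta=0$, then $\|\eta\|^{2}=\lim_{k}\langle\eta,\Psi(P_{k})\eta\rangle=0$. So
$A$ and $B$ are injective, hence bijective, on each $\Hs_{k}$ and $\Ks_{l}$.

Our second main result is the following.

\begin{theorem}\label{typeI}
Let $\Phi:B(\Hs)\to B(\Ks)$ be a positive linear map with $\Phi[\xi,\eta]>0$ for
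all nonzero $\xi\in\Hs_{\infty}$ and $\eta\in\Ks_{\infty}$. Then $\Phi$ has a
generalized triangular bridge $(A,B)$. Every other one has the form
$(\lambda Au,\lambda^{-1}Bv)$, where $\lambda>0$ and $u$ and $v$ are unitaries
commuting with $\rho$ and $\sigma$ respectively. If $\Phi$ is completely
positive, then so is the associated Markov map.
\end{theorem}

\begin{proof}
We start with existence. By compactness there are $\gamma_{k}>0$ such that
\begin{equation}
\gamma_{k}\|\xi\|^{2}\|\eta\|^{2}\leq\Phi[\xi,\eta]\leq
\|\Phi\|\,\|\xi\|^{2}\|\eta\|^{2}\qquad(\xi\in\Hs_{k},\ \eta\in\Ks_{k}).
\label{corner}
\end{equation}
Let $\mu_{n}$ and $\nu_{n}$ be the states with densities proportional to
$\rho P_{n}$ and $\sigma Q_{n}$. For positive $x\in B(\Hs_{n})$ we have
\[
Q_{n}\Phi(x)Q_{n}\geq\gamma_{n}\Tr(x)Q_{n}\geq\gamma_{n}\mu_{n}(x)Q_{n}.
\]
So Theorem \ref{main} applies to a multiple of this compressed map, and the
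compressed map has a triangular bridge $(a_{n},b_{n})$ relative to $\mu_{n}$ and
$\nu_{n}$. Extend $a_{n}$ and $b_{n}$ by zero. By Remark \ref{matrix} they leave
every $\Hs_{k}$ and every $\Ks_{k}$ invariant. The positive contractions
$\Psi_{n}:=\Phi_{a_{n},b_{n}}$ satisfy $\Psi_{n}(1)=Q_{n}$ and
$\nu_{n}\circ\Psi_{n}=\mu_{n}$.

Let $\Psi$ be the pointwise $\sigma$-weak limit of the $\Psi_{n}$ along a free
ultrafilter $\mathcal{U}$. Since $\mu_{n}\to\mu$ and $\nu_{n}\to\nu$ in norm,
$\Psi$ is Markov. It is completely positive if $\Phi$ is.

Fix a unit vector $\xi_{0}\in\Hs_{1}$. As $\nu\circ\Psi=\mu$, there is an
$\eta_{0}\in\Ks_{\infty}$ with $\Psi[\xi_{0},\eta_{0}]>0$. Moving a scalar between
$a_{n}$ and $b_{n}$, we may assume that $\|a_{n}\xi_{0}\|=1$. For
$\xi\in\Hs_{k}$ and $\eta\in\Ks_{k}$, Eq. (\ref{corner}) gives
\[
\gamma_{k}\|a_{n}\xi\|^{2}\|b_{n}\eta\|^{2}\leq\Psi_{n}[\xi,\eta]\leq
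\|\xi\|^{2}\|\eta\|^{2}.
\]
Because $a_{n}$ and $b_{n}$ are triangular, the constant $\gamma_{k}$ here does
not depend on $n$. Taking $\xi=\xi_{0}$ shows that each sequence $b_{n}\eta$ is
bounded. Also, $\Psi_{n}[\xi_{0},\eta_{0}]\leq\|\Phi\|\,\|b_{n}\eta_{0}\|^{2}$, so
$\lim_{\mathcal{U}}\|b_{n}\eta_{0}\|>0$. Taking $\eta=\eta_{0}$ now shows that
each sequence $a_{n}\xi$ is bounded on a set in $\mathcal{U}$. Each of these
sequences lies in a fixed finite dimensional space. Hence
$A\xi:=\lim_{\mathcal{U}}a_{n}\xi$ and $B\eta:=\lim_{\mathcal{U}}b_{n}\eta$ exist
in norm, and $\Psi[\xi,\eta]=\Phi[A\xi,B\eta]$.

For uniqueness, let $(A',B')$ be a second generalized triangular bridge, with
Markov map $\Psi'$. Put
\[
W[\xi,\eta]:=\Psi[\rho^{-1/2}\xi,\eta],\qquad
W'[\xi,\eta]:=\Psi'[\rho^{-1/2}\xi,\eta].
\]
Then $W'[\xi,\eta]=W[C\xi,D\eta]$, where $C:=\rho^{1/2}A^{-1}A'\rho^{-1/2}$ and
$D:=B^{-1}B'$ are bijective on every $\Hs_{k}$ and $\Ks_{l}$ respectively.

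Let $(\xi_{ki})_{i}$ be any orthonormal basis of $\Hs_{k}$, and $(\eta_{lj})_{j}$
any orthonormal basis of $\Ks_{l}$, chosen separately for each $k$ and $l$. By Eq.
(\ref{layers}), the series $\sum_{k}\alpha_{k}\rho^{-1}P_{k}$ increases to $1$.
Since $\Psi$ is normal and unital, and $\nu\circ\Psi=\mu$, we obtain
\begin{equation}
\sum_{k,i}\alpha_{k}W[\xi_{ki},\eta]=\|\eta\|^{2},\qquad
\sum_{l,j}\beta_{l}W[\xi,\eta_{lj}]=\|\xi\|^{2}.\label{sums}
\end{equation}
The same identities hold for $W'$.

By the singular value decomposition on each $\Hs_{k}$ and $\Ks_{l}$, there are
orthonormal bases and numbers $r_{ki},s_{lj}>0$ with
$C\xi'_{ki}=r_{ki}^{1/2}\xi_{ki}$ and $D\eta'_{lj}=s_{lj}^{1/2}\eta_{lj}$. Define
\begin{align*}
\pi(ki,lj)&:=\alpha_{k}\beta_{l}W[\xi_{ki},\eta_{lj}]>0,\\
\pi'(ki,lj)&:=\alpha_{k}\beta_{l}W'[\xi'_{ki},\eta'_{lj}]
=r_{ki}s_{lj}\,\pi(ki,lj).
\end{align*}
By Eq. (\ref{sums}), both arrays have row sums $\alpha_{k}$ and column sums
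$\beta_{l}$. Their total mass is $\sum_{k}\alpha_{k}\dim\Hs_{k}=1$.

We have reached a classical situation, where the usual monotonicity argument
applies. Let $F(t)=t/(1+t)$. As $F$ is bounded and the two arrays have equal
marginals,
\[
\sum_{k,i,l,j}\big(F(r_{ki})-F(1/s_{lj})\big)(r_{ki}s_{lj}-1)\,\pi(ki,lj)=0,
\]
with absolute convergence. Since $F$ is strictly increasing, each term is
nonnegative, and it vanishes only if $r_{ki}s_{lj}=1$. Hence there is a
$\lambda>0$ with $r_{ki}=\lambda^{2}$ and $s_{lj}=\lambda^{-2}$ for all indices.

So $u:=C/\lambda$ is unitary on every $\Hs_{k}$. It therefore preserves each
eigenspace of $\rho$, and extends to a unitary commuting with $\rho$. Thus
$A^{-1}A'=\lambda u$. Likewise $B^{-1}B'=\lambda^{-1}v$, with $v$ a unitary
commuting with $\sigma$. In particular $\Psi'=\Psi_{u,v}$ is completely positive
whenever $\Psi$ is.
\end{proof}

\section{Examples}\label{secEx}

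We give one example for each of the two main theorems, and a third which shows why
their statements differ.

\subsection{Channels with reset noise}\label{exNoise}

Let $\Phi_{0}:M\to N$ be any normal unital positive map, let $0<c<1$, and set
\[
\Phi:=(1-c)\Phi_{0}+c\,\mu(\cdot)1.
\]
Then Eq. (\ref{doeblin}) holds, so Theorem \ref{main} and Corollary \ref{rate}
apply for every faithful normal state $\nu$. For instance, $\Phi_{0}$ can be an
automorphism of a type III factor. In that case every projection $e\neq0,1$
satisfies
\[
d(\Phi(e),1)=\log\frac{1-c+c\mu(e)}{c\mu(e)}.
\]
This is unbounded in $e$, so the range of $\Phi$ has infinite projective diameter.

\subsection{The quantum heat semigroup}

Let $\Hs=\Ks=L^{2}(\mathbb{R}^{m})$, let $U(\zeta)$, $\zeta\in\mathbb{R}^{2m}$, be
the Weyl operators, and let $g_{t}$ be the heat kernel on $\mathbb{R}^{2m}$. For
$t>0$ set
\[
\Phi_{t}(x):=\int U(\zeta)^{*}xU(\zeta)\,g_{t}(\zeta)\,d\zeta.
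\]
Since $\Phi_{t}$ maps rank one operators to trace class operators, Eq.
(\ref{doeblin}) fails. However,
\[
\Phi_{t}[\xi,\eta]=\int|\langle\xi,U(\zeta)\eta\rangle|^{2}g_{t}(\zeta)\,d\zeta>0
\]
for all nonzero $\xi$ and $\eta$, because the Weyl system is irreducible and
strongly continuous. By Theorem \ref{typeI}, $\Phi_{t}$ has an essentially unique
generalized triangular bridge for any two faithful density matrices, and the
resulting Markov map is a quantum channel. This is the quantum counterpart of
Schr\"odinger's problem for Brownian motion.

\subsection{Bounded bridges need not exist}\label{exUnb}

Let $\Phi(x)=\Tr(\rho'x)1$, where $\rho'$ is a faithful density matrix with
eigenvalues $2^{-n}$, $n\geq1$. This channel is positivity improving. If $(a,b)$
is any bridge, triangular or not, then $\rho$ is a multiple of $a^{*}\rho'a$, so
the $n$-th eigenvalue of $\rho$, counted with multiplicity, is $O(2^{-n})$. Hence
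there is no bridge when the eigenvalues of $\rho$ are proportional to $n^{-2}$.

Theorem \ref{main} therefore needs a hypothesis relating $\Phi$ to $\mu$, and
Theorem \ref{typeI} has to allow unbounded maps.

\section{Further work}

The conjecture in \cite{GP} also asks that $\chi_{0}$ and $\chi_{1}$ can be chosen
positive. Like \cite{Fri}, we do not address this clause, since our solutions are
triangular instead. Nor do we make any claim about the particular iteration
proposed in \cite{GP}, or about uniqueness among bridges that are not triangular.

On general von Neumann algebras we have assumed a Doeblin condition, which Theorem
\ref{typeI} removes only for $B(\Hs)$. It would be interesting to have a theorem
for general algebras with unbounded bridges, under integrability assumptions like
those of \cite{Fo} and \cite{Be}. We also do not know whether the alternating
iteration converges in the setting of Section \ref{secBH}.

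Finally, a classical bridge of finite entropy minimizes relative entropy among
couplings. A quantum variational principle of this kind was asked for in
\cite{GP}, and the present results do not supply one.

\end{document}
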